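\documentclass[11pt]{amsart}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\lex{\mathrm{lex}}
\newcommand\conc{{}^\smallfrown}
\newcommand\nmeetarrow{\mathrel{\overset{\wedge}{\nrightarrow}}}
\renewcommand\restriction{\mathbin\upharpoonright}
\DeclareMathOperator\h{ht}
\DeclareMathOperator\cf{cf}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\otp{otp}
\setlist[enumerate,1]{label={(\roman*)}}

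\title[Counting steps and higher Aronszajn lines]{Counting steps modulo $m$\\ and higher Aronszajn lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of the theorem of Inamdar and Rinot that, for $\mu$ regular and uncountable,
the existence of a $\mu^+$-Aronszajn line implies the existence of one with no $\mu^+$-Countryman subline.

The proof rests on a periodicity property of the number of steps of a walk on ordinals.
It needs no club guessing and no auxiliary colourings, and it is the same for all $\mu$.
The periodicity property also yields their partition theorem for trees and their basis theorem for special Aronszajn lines,
without the hypothesis that $\mu$ be non-ineffable.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Aronszajn lines beyond $\aleph_1$}
Shelah \cite{She76} constructed a \emph{Countryman line}, an uncountable linear order whose square is a countable union of chains.
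Moore \cite{Moo06} proved from the Proper Forcing Axiom that every $\aleph_1$-Aronszajn line contains such an order,
and so obtained a five element basis for the uncountable linear orders.
He also showed \cite{Moo08} that the weak club-guessing principle $\mho$ gives an $\aleph_1$-Aronszajn line with no Countryman subline.

In answer to a question of Moore, Inamdar and Rinot \cite{IR24} showed that this independence disappears at $\aleph_2$.
We reprove their two main theorems, keeping their lettering.
The first involves a strong colouring of the meets of a tree, which is recalled in Definition~\ref{arrow}.

\begin{mainthm}\label{thma}
Let $\mu$ be a regular uncountable cardinal, and let $\kappa:=\mu^+$. The following are equivalent:
\begin{enumerate}[(1)]
\item A special $\kappa$-Aronszajn tree exists;
\item For some $\mu$-bounded $C$-sequence over $\kappa$, the tree $T(\rho_0)$ is a special $\kappa$-Aronszajn tree,
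and $T(\rho_0)\nmeetarrow[\kappa]^{n,1}_\kappa$ for all positive integers $n$;
\item Every basis for the special $\kappa$-Aronszajn lines has size $2^\kappa$.
\end{enumerate}
\end{mainthm}

The second is the solution to Moore's problem, which is the case $\mu=\aleph_1$.

\begin{mainthm}\label{thmb}
Let $\mu$ be a regular uncountable cardinal.
If $\mu^+$-Aronszajn lines exist, then one of them has no $\mu^+$-Countryman subline.
\end{mainthm}

The proofs in \cite{IR24} lift Moore's construction from $\mho$.
They require a weak square sequence that has a club of vanishing levels and guesses clubs in a partitioned way,
and they draw on the club-guessing and colouring theorems of \cite{IR23,IR25}.
Theorem~\ref{thma} is proved there for non-ineffable $\mu$, and the ineffable case of Theorem~\ref{thmb} has a separate proof.\footnote{All
comparisons are with the October 2024 version of \cite{IR24}. An expanded version is announced on Rinot's website.
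We have not seen its proofs, and we claim no priority for the ineffable case of Theorem~\ref{thma}.}

\subsection{Periodicity in place of club guessing}
Let $\rho_2(\gamma,\beta)$ be the number of steps in the walk from $\beta$ to $\gamma$ along an \emph{arbitrary} $\square^*_\mu$-sequence.
The new ingredient is Lemma~\ref{period}. It provides a positive integer $d$ such that,
for every modulus $m$ and every cofinal $X\s\mu^+$, the set
$$\{\rho_2(\gamma,\beta)\bmod m\mid \beta\in X,\ \beta>\gamma\}$$
is invariant under adding $d$, for stationarily many $\gamma$ of cofinality $\mu$.
Its proof uses only Fodor's lemma and the pigeonhole principle.

The line for Theorem~\ref{thmb} can then be written down. Order the functions $\rho_2(\cdot,\beta)$ lexicographically,
comparing their values by means of
$$w(a):=(-1)^{\lfloor a/d\rfloor}\cdot 2^a.$$
Adding an odd multiple of $d$ to two values reverses the outcome of the comparison,
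and the lemma finds such shifts inside every subline of size $\mu^+$. So no subline is Countryman.

The surrounding ideas are borrowed. Walks on ordinals and their basic properties are due to Todor\v{c}evi\'c \cite{Tod87,Tod07b};
for $\rho_2$ viewed as a cocycle, see Bergfalk and Lambie-Hanson \cite{BLH19}.
Twisting a lexicographic order to avoid Countryman lines goes back to Abraham and Shelah \cite{AS85} and to Todor\v{c}evi\'c \cite{Tod07a}.
From \cite{Moo08} and \cite{IR24} we take the plan of comparing several pairs of walks that split at one level
and on which an additive statistic differs by prescribed amounts. There, club guessing supplies these differences.
The closest precedent for the proof of Lemma~\ref{period} is \cite[\S8]{IR24},
which also handles countably many counterexamples at once, using club guessing and $\mu^{\aleph_1}=\mu$.
Finally, our colouring for Theorem~\ref{thma} follows \cite[\S9]{IR24} in letting an integer point to the place in a walk where the colour is stored.

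\subsection{Organization of this paper}
In Section~\ref{sec2}, we recall how to pass between trees and lines.
In Section~\ref{sec3}, we prove the standard facts on walks that we need, followed by the periodicity lemma.
In Section~\ref{sec4}, we prove Theorem~\ref{thmb}. A reader interested only in Moore's problem may stop there.
In Section~\ref{sec5}, we colour the tree $T(\rho_0)$, and in Section~\ref{sec6}, we deduce Theorem~\ref{thma}.

\subsection{Notation and conventions}
Throughout, $\mu$ is a regular uncountable cardinal, $\kappa:=\mu^+$, and $E:=\{\gamma<\kappa\mid\cf(\gamma)=\mu\}$.
The letters $d,m,n$ denote positive integers, and $\mathbb Z_m$ is the group of residues modulo $m$.
A set $B\s\delta$ is \emph{cofinal} in $\delta$ iff it meets $[\xi,\delta)$ for every $\xi<\delta$.
A statement holds for \emph{all large} $\xi<\delta$ iff it holds on a nonempty final segment of $\delta$.
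Both terms are also used for successor ordinals $\delta$.
For sequences $x,y$, we write $x\wedge y$ for their longest common initial segment, and $\h(x)$ for $\dom(x)$.
The length of a finite sequence $\sigma$ is $|\sigma|$.

\section{Trees and lines}\label{sec2}

A \emph{$\kappa$-tree} is a tree of height $\kappa$ whose levels have size at most $\mu$.
It is \emph{Aronszajn} iff it has no cofinal branch, and \emph{special} iff it is a union of $\mu$ antichains.

\begin{defn} Let $L$ be a linear order of size $\kappa$.
\begin{itemize}
\item $L$ is a \emph{$\kappa$-Aronszajn line} iff it has no strictly monotone $\kappa$-sequence,
and none of its suborders of size $\kappa$ has a dense subset of size at most $\mu$;\footnote{We call a set dense iff it meets
$[a,b]$ whenever $a<b$. Topological density leads to the same class of lines.}
\item $L$ is a \emph{$\kappa$-Countryman line} iff $L^2$, ordered coordinatewise, is a union of $\mu$ chains.
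\end{itemize}
A $\kappa$-Aronszajn line is \emph{special} iff its partition tree (see \cite[\S3]{Tod84}) is a special $\kappa$-Aronszajn tree.
\end{defn}

Special lines will only be needed for Clause~(3) of Theorem~\ref{thma}.

Let $T$ be a set of sequences that is closed under initial segments.
Suppose that for each $t\in T$, we are given a linear ordering $\prec_t$ of the values that may follow $t$.
The corresponding \emph{lexicographic ordering} of $T$ puts $x$ before $y$ iff either $x\supsetneq y$,
or $x,y$ are incomparable and $x(\zeta)\prec_{x\wedge y}y(\zeta)$, where $\zeta:=\h(x\wedge y)$.
We shall use the following classical fact.

\begin{fact}[see \cite{Tod84}]\label{lexfact}
If $(T,{\s})$ is a (special) $\kappa$-Aronszajn tree, then every lexicographic ordering of $T$ is a (special) $\kappa$-Aronszajn line.
\end{fact}

\begin{lemma}[folklore]\label{getspecial}
If some $\kappa$-Aronszajn line is Countryman, then there is a special $\kappa$-tree.
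\end{lemma}
\begin{proof} Let $L$ be such a line. By a \emph{gap} of a set $A\s L$ we mean a maximal nonempty convex subset of $L$ disjoint from $A$.
If $|A|\le\mu$, then $A$ has at most $\mu$ gaps, since $A$ is dense in the order obtained by adding to it one point from each gap.
As $L$ has no strictly monotone $\kappa$-sequence, each gap has a subset of size at most $\mu$ that is cofinal and coinitial in it.
So there is an increasing sequence $\langle A_\alpha\mid\alpha<\kappa\rangle$ of subsets of $L$ of size at most $\mu$
such that $A_{\alpha+1}\cap I$ is cofinal and coinitial in $I$ for every gap $I$ of $A_\alpha$.

Let $U$ be the $\kappa$-tree whose $\alpha^{\text{th}}$ level consists of the gaps of $A_{\alpha+1}$, ordered by reverse inclusion.
Each $J$ at level $\alpha$ is included in a gap $I$ of $A_\alpha$, so we may pick $a_J,b_J\in A_{\alpha+1}\cap I$ with $a_J<J<b_J$.
If $J'$ lies strictly above $J$ in $U$, then $a_{J'},b_{J'}\in J$, and hence $a_J<a_{J'}<b_{J'}<b_J$.
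Thus, the preimage of a chain of $L^2$ under $J\mapsto(a_J,b_J)$ is an antichain of $U$.
\end{proof}

\section{$C$-sequences, walks and periodicity}\label{sec3}

\begin{defn} A \emph{$C$-sequence} over $\kappa$ is a sequence $\langle C_\delta\mid\delta<\kappa\rangle$
in which $C_\delta$ is a closed cofinal subset of $\delta$.
It is \emph{$\mu$-bounded} iff $\otp(C_\delta)\le\mu$ for all $\delta$.
It is a \emph{$\square^*_\mu$-sequence} iff, in addition, $|\{C_\delta\cap\epsilon\mid\delta<\kappa\}|\le\mu$ for all $\epsilon<\kappa$.
\end{defn}

If sets $B_\delta$ satisfy all of these requirements except for being closed, then their closures (each taken in $\delta$) form a $\square^*_\mu$-sequence.
The next lemma is well known; see \cite{Jen72}, \cite[Theorem~6.1.14]{Tod07b} and \cite{Kru13}.

\begin{lemma}\label{getsquare} If there is a special $\kappa$-tree, then there is a $\square^*_\mu$-sequence.
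\end{lemma}
\begin{proof} Colour the tree with $\mu$ colours, injectively on chains.
For each $\delta<\kappa$, pick a node at level $\delta$, and let $e_\delta:\delta\rightarrow\mu$ list the colours of its predecessors. Put
$$B_\delta:=\{\xi<\delta\mid e_\delta(\xi)<e_\delta(\eta)\text{ whenever }\xi<\eta<\delta\}.$$
For $\epsilon<\delta$, the point at which $e_\delta$ attains its minimum over $[\epsilon,\delta)$ is in $B_\delta$, so $B_\delta$ is cofinal.
As $e_\delta$ is increasing over $B_\delta$, we have $\otp(B_\delta)\le\mu$.
Finally, $B_\delta\cap\epsilon$ is determined by the value of that minimum together with $e_\delta\restriction\epsilon$,
and there are at most $\mu$ possibilities for each. Now take closures.
\end{proof}

\subsection{Walks on ordinals}
From here to the end of Section~\ref{sec5}, we work with a $\square^*_\mu$-sequence $\vec C=\langle C_\delta\mid\delta<\kappa\rangle$.

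\begin{defn}[Todor\v{c}evi\'c, \cite{Tod87}] For $\xi\le\beta<\kappa$, the \emph{walk} from $\beta$ to $\xi$ is the sequence
$\beta=\beta_0>\dots>\beta_l=\xi$ given by $\beta_{i+1}:=\min(C_{\beta_i}\setminus\xi)$. Put
$$\rho_0(\xi,\beta):=\langle\otp(C_{\beta_i}\cap\xi)\mid i<l\rangle\quad\text{and}\quad\rho_2(\xi,\beta):=l.$$
For $j\in\{0,2\}$, let $\rho_{j\beta}:=\langle\rho_j(\xi,\beta)\mid\xi<\beta\rangle$
and $T(\rho_j):=\{\rho_{j\beta}\restriction\zeta\mid\zeta\le\beta<\kappa\}$.
\end{defn}

The $i^{\text{th}}$ entry of $\rho_0(\xi,\beta)$ is the position of $\beta_{i+1}$ in $C_{\beta_i}$.
So the walk can be recovered from $\beta$ and $\rho_0(\xi,\beta)$,
and if it passes through $\eta$, then $\rho_0(\xi,\beta)=\rho_0(\eta,\beta)\conc\rho_0(\xi,\eta)$.

\begin{lemma}[Todor\v{c}evi\'c]\label{basic}\hfill
\begin{enumerate}[(1)]
\item If $\gamma\in E$ and $\gamma\le\beta<\kappa$, then for all large $\xi<\gamma$,
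$$\rho_0(\xi,\beta)=\rho_0(\gamma,\beta)\conc\rho_0(\xi,\gamma)\quad\text{and}\quad\rho_2(\xi,\beta)=\rho_2(\gamma,\beta)+\rho_2(\xi,\gamma).$$
\item $T(\rho_0)$ and $T(\rho_2)$ are $\kappa$-Aronszajn trees.
\end{enumerate}
\end{lemma}
\begin{proof} (1) For each $\beta_i>\gamma$ on the walk from $\beta$ to $\gamma$, the set $C_{\beta_i}\cap\gamma$ has size less than $\mu$,
so it is bounded in $\gamma$. If $\xi<\gamma$ lies above these finitely many sets, then the walk from $\beta$ to $\xi$ passes through $\gamma$.

(2) Let $\beta_0>\dots>\beta_l$ be the walk from $\beta$ to some $\epsilon\le\beta$.
The walk from $\beta$ to any $\xi<\epsilon$ follows it up to the first $i\le l$ for which $C_{\beta_i}$ meets $[\xi,\epsilon)$,
and then steps to the least point of that intersection.
Hence $\rho_{0\beta}\restriction\epsilon$ is determined by $\langle C_{\beta_i}\cap\epsilon\mid i\le l\rangle$,
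and the levels of both trees have size at most $\mu$.

A cofinal branch through either tree would give a function $b:\kappa\rightarrow\omega$ with all proper initial segments in $T(\rho_2)$.
By Clause~(1), for every $\gamma\in E$, we have $b(\xi)>b(\gamma)$ for all large $\xi<\gamma$.
By Fodor's lemma, $b$ is then strictly decreasing over a stationary set, which is absurd.
\end{proof}

The following routine thinning-out takes the place of \cite[Lemma~3.3]{Moo08} and \cite[Lemma~8.1]{IR24}.

\begin{lemma}\label{thin} Suppose that $I$ is finite, $\Gamma_0\s E$ is stationary,
and $t^i_\gamma\in T(\rho_0)$ has height greater than $\gamma$, for all $i\in I$ and $\gamma\in\Gamma_0$.
Then there are a stationary $\Gamma\s\Gamma_0$, an ordinal $\epsilon<\min(\Gamma)$ and finite sequences $\sigma_i$
such that for all $i\in I$ and all $\gamma<\delta$ in $\Gamma$:
\begin{enumerate}
\item $t^i_\gamma(\xi)=\sigma_i\conc\rho_0(\xi,\gamma)$ whenever $\epsilon\le\xi\le\gamma$. In particular, $t^i_\gamma(\gamma)=\sigma_i$;
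\item $t^i_\gamma\restriction(\epsilon+1)=t^i_\delta\restriction(\epsilon+1)$;
\item $\h(t^i_\gamma)<\delta$.
\end{enumerate}
Moreover, $\epsilon$ may be taken above any prescribed ordinal below $\kappa$.
\end{lemma}
\begin{proof} Stabilise the values $t^i_\gamma(\gamma)\in{}^{<\omega}\mu$.
Lemma~\ref{basic}(1) and Fodor's lemma then give an $\epsilon$, as large as we please, for which (i) holds on a stationary set.
Level $\epsilon+1$ of the tree has size at most $\mu$, so (ii) holds on a stationary subset. For (iii), intersect with a club.
\end{proof}

\subsection{The periodicity lemma}
For a cofinal $X\s\kappa$, a modulus $m$ and $\gamma<\kappa$, consider the nonempty set
$$R(X,m,\gamma):=\{\rho_2(\gamma,\beta)\bmod m\mid\beta\in X,\ \beta>\gamma\}\s\mathbb Z_m.$$
Call a set $R\s\mathbb Z_m$ \emph{$d$-periodic} iff $R+d=R$.

\begin{lemma}\label{period} There is a positive integer $d$ such that for every $m$ and every cofinal $X\s\kappa$,
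the set $R(X,m,\gamma)$ is $d$-periodic for stationarily many $\gamma\in E$.
\end{lemma}
\begin{proof} Suppose not. For each $d$, fix a counterexample $(X_d,m_d)$, and write $R_d(\gamma)$ for $R(X_d,m_d,\gamma)$.
Fix a club $D$ such that $R_d(\gamma)$ is not $d$-periodic for any $d$ and any $\gamma\in D\cap E$.

Let $\delta\in D\cap E$. Countably many ordinals $\beta$ suffice to witness all elements of all the sets $R_d(\delta)$.
Apply Lemma~\ref{basic}(1) to each of them. Since $\cf(\delta)>\omega$, we get that for all large $\gamma<\delta$,
\begin{equation}\tag{$\star$}\label{star}
R_d(\delta)+\rho_2(\gamma,\delta)\s R_d(\gamma)\quad\text{for every }d.
\end{equation}
By Fodor's lemma, there is a stationary $S\s D\cap E$ such that \eqref{star} holds for all $\gamma<\delta$ in $S$.
For each $d$, the map $\gamma\mapsto|R_d(\gamma)|$ is then non-increasing over $S$, and hence eventually constant.
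After discarding a bounded part of $S$, all of these maps are constant, so that the inclusions in \eqref{star} are equalities.

Let $\gamma:=\min(S)$. Pick $\delta<\eta$ in $S\setminus\{\gamma\}$ with $\rho_2(\gamma,\delta)=\rho_2(\gamma,\eta)$,
and put $d:=\rho_2(\delta,\eta)$. The equalities for the pairs $(\gamma,\delta)$ and $(\gamma,\eta)$ give $R_d(\delta)=R_d(\eta)$.
The equality for $(\delta,\eta)$ gives $R_d(\eta)+d=R_d(\delta)$.
So $R_d(\eta)$ is $d$-periodic, contradicting $\eta\in D\cap E$.
\end{proof}

\section{A line with no Countryman subline}\label{sec4}

Let $d$ be given by Lemma~\ref{period}. Define an injection $w:\omega\rightarrow\mathbb Z$ via
$$w(a):=(-1)^{\lfloor a/d\rfloor}\cdot2^a.$$
Let $\lhd$ be the lexicographic ordering of $T(\rho_2)$ in which, at every node, $a$ precedes $b$ iff $w(a)<w(b)$.

\begin{thm}\label{line} $(\{\rho_{2\beta}\mid\beta<\kappa\},{\lhd})$ is a $\kappa$-Aronszajn line with no $\kappa$-Countryman subline.
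\end{thm}
\begin{proof} It is a $\kappa$-Aronszajn line by Lemma~\ref{basic}(2) and Fact~\ref{lexfact}.
Suppose that $X\s\kappa$ is cofinal and that the square of $\{\rho_{2\beta}\mid\beta\in X\}$ is a union of $\mu$ chains.
By Lemma~\ref{period} with $m:=2d$, for stationarily many $\gamma\in E$, there are $\beta^0_\gamma,\beta^1_\gamma\in X$ above $\gamma$ such that
$$\rho_2(\gamma,\beta^1_\gamma)\equiv\rho_2(\gamma,\beta^0_\gamma)+d\pmod{2d}.$$
Write $x^i_\gamma:=\rho_{2\beta^i_\gamma}$. By passing to a stationary subset, we may assume that all the pairs $(x^0_\gamma,x^1_\gamma)$ lie in one chain.
Apply Lemma~\ref{thin} to the nodes $\rho_{0\beta^i_\gamma}$ to get $\Gamma,\epsilon,\sigma_0,\sigma_1$, and put $l_i:=|\sigma_i|$.
Then $l_1\equiv l_0+d\pmod{2d}$, and hence
\begin{equation}\tag{$\star\star$}\label{flip}
w(l_1+a)=-2^{l_1-l_0}\cdot w(l_0+a)\quad\text{for all }a<\omega.
\end{equation}

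Take any $\gamma<\delta$ in $\Gamma$. As $\rho_2(\gamma,\gamma)=0<\rho_2(\gamma,\delta)$,
there is a least $\zeta\in[\epsilon,\gamma]$ at which $a:=\rho_2(\zeta,\gamma)$ and $b:=\rho_2(\zeta,\delta)$ differ.
By Clauses (i) and (ii) of Lemma~\ref{thin}, for each $i<2$, the functions $x^i_\gamma$ and $x^i_\delta$ first differ at $\zeta$,
where their values are $l_i+a$ and $l_i+b$.
By \eqref{flip}, then, $x^0_\gamma\lhd x^0_\delta$ iff $x^1_\delta\lhd x^1_\gamma$.
So $(x^0_\gamma,x^1_\gamma)$ and $(x^0_\delta,x^1_\delta)$ are incomparable, although they lie in one chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
Let $L$ be a $\kappa$-Aronszajn line. If $L$ has no $\kappa$-Countryman subline, then it is as sought.
Otherwise, Lemma~\ref{getspecial} applies to such a subline, Lemma~\ref{getsquare} yields a $\square^*_\mu$-sequence,
and Theorem~\ref{line} yields the desired line.
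\end{proof}

\begin{remark} The uncountability of $\mu$ was used only to obtain \eqref{star} for all $d$ at once.
By \cite{Moo06}, the Proper Forcing Axiom therefore refutes Lemma~\ref{period} for $\mu=\aleph_0$.
\end{remark}

\section{Colouring the meets of \texorpdfstring{$T(\rho_0)$}{T(rho0)}}\label{sec5}

Write $T:=T(\rho_0)$. Order ${}^{<\omega}\mu$ lexicographically using the usual ordering of $\mu$,
and let $<_{\lex}$ be the lexicographic ordering of $T$ that compares values in this way.
A family $S\s{}^nT$ is \emph{rapid} iff, of any two distinct members of $S$, one has all of its entries higher than all entries of the other.

\begin{defn}[Inamdar--Rinot, \cite{IR24}]\label{arrow}
Given $c:T\rightarrow\kappa$, say that $S\s{}^nT$ \emph{realises} $\tau\in{}^n\kappa$ iff there are $x,y\in S$ and $\zeta<\kappa$ such that for all $k<n$:
$$\h(x_k)<\h(y_k),\quad x_k<_{\lex}y_k,\quad\h(x_k\wedge y_k)=\zeta,\quad c(x_k\wedge y_k)=\tau(k).$$
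The relation $T\nmeetarrow[\kappa]^{n,1}_\kappa$ holds iff there is a $c:T\rightarrow\kappa$ for which:
\begin{enumerate}[(1)]
\item every rapid $S\s{}^nT$ of size $\kappa$ realises every constant $\tau\in{}^n\kappa$;
\item for every $T'\s T$ of size $\kappa$, there is a rapid $S'\s{}^nT'$ of size $\kappa$,
all of whose subsets of size $\kappa$ realise every $\tau\in{}^n\kappa$.
\end{enumerate}
\end{defn}

Dropping the demand that the meets have a common height gives the weaker relation $T\nmeetarrow[\kappa]^n_\kappa$ of \cite[Theorem~A]{IR24}.

\subsection{Reading a node}
For $t\in T$ and a finite sequence $\sigma$, put
$$C(t,\sigma):=\{\xi<\h(t)\mid t(\xi)=\sigma\conc\langle j\rangle\text{ for some }j\}.$$
Since a walk can be recovered from its starting point and its code,
\begin{equation}\tag{$\dagger$}\label{read}
\text{if }t\s\rho_{0\beta}\text{ and }\sigma=\rho_0(\delta,\beta),\text{ then }C(t,\sigma)\s C_\delta.
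\end{equation}
Indeed, in this situation, $t(\xi)=\sigma\conc\langle j\rangle$ implies that $\xi$ is the $j^{\text{th}}$ element of $C_\delta$.

\begin{lemma}\label{stem} For every nonempty $t\in T$, there is a unique finite sequence $t^*$ such that
$t^*\subsetneq t(\xi)$ for all large $\xi<\h(t)$, and $C(t,t^*)$ is cofinal in $\h(t)$.
In addition, $T$ is special.
\end{lemma}
\begin{proof} Any two such sequences are comparable and have the same length, which gives uniqueness.
Write $t=\rho_{0\beta}\restriction\zeta$.
Let $\eta$ be the first ordinal on the walk from $\beta$ to $\zeta$ for which $C_\eta\cap\zeta$ is cofinal in $\zeta$; possibly $\eta=\zeta$.\footnote{For
limit $\zeta$, this is the ordinal $\eth_{\zeta,\beta}$ of Rinot and Zhang \cite{RZ21}. That $T$ is special is due to Todor\v{c}evi\'c \cite{Tod07b}.}
For all large $\xi<\zeta$, the walk from $\beta$ to $\xi$ passes through $\eta$, so that $t(\xi)=\rho_0(\eta,\beta)\conc\rho_0(\xi,\eta)$.
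The second factor is nonempty, and has length $1$ when $\xi\in C_\eta$. So $t^*:=\rho_0(\eta,\beta)$ is as sought.

Next, put $o(t):=\sup\{j+1\mid t^*\conc\langle j\rangle\in\im(t)\}$, and note that $o(t)=\otp(C_\eta\cap\zeta)\le\mu$.
Given $\beta$, the sequence $t^*$ determines $\eta$, and then $o(t)$ determines $\zeta$.
Hence $t\mapsto(t^*,o(t))$ is injective on chains, and it takes at most $\mu$ values.
\end{proof}

\subsection{Storing the colours}
Using Ulam's theorem, partition $E$ into stationary sets $\langle E_\tau\mid\tau\in{}^{<\omega}\kappa\rangle$.
Call $\vec C$ \emph{labelled} iff for every $\tau$, there are stationarily many $\delta\in E$
for which $C_\delta\cap E$ is cofinal in $\delta$ and included in $E_\tau$.

\begin{lemma}\label{labelled} If there is a $\square^*_\mu$-sequence, then there is a labelled one.
\end{lemma}
\begin{proof} If $\delta\in E_\tau$ and $\sup(E_\tau\cap\delta)=\delta$, then let $B_\delta:=\{\min(E_\tau\setminus\xi)\mid\xi\in C_\delta\}$.
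For any other $\delta$, let $B_\delta:=C_\delta$.
In the first case, $B_\delta$ is cofinal in $\delta$ of order-type $\mu$, and $B_\delta\cap\epsilon$ is determined by $\tau$ and $C_\delta\cap\epsilon$.
It is empty unless $E_\tau$ meets $\epsilon$, which happens for at most $\mu$ many $\tau$.
So the closures of the sets $B_\delta$ form a $\square^*_\mu$-sequence.
It is labelled, because the points added in taking closures have cofinality less than $\mu$.
\end{proof}

The next lemma is a periodic variant of the projection maps of \cite[\S3.2]{IR24}.
The proof is the usual hole-filling construction of a Toeplitz sequence.

\begin{lemma}\label{pointer} For all $n$ and $d$, there is a map $f:\mathbb Z\rightarrow\omega\times n$ with the following property.
For every function $u$ from a set of at most $n$ integers to $\omega\times n$, there is an $m$
such that every nonempty $d$-periodic subset of $\mathbb Z_m$ has an element $r$ for which
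$$f(z)=u(l)\quad\text{whenever }l\in\dom(u)\text{ and }z\equiv r+l\pmod m.$$
\end{lemma}
\begin{proof} We go through the countably many pairs $(u,e)$ with $0\le e<d$,
extending a partial function whose domain $P$ is, at every stage, a periodic set of density less than $\frac1{nd}$.
At stage $(u,e)$, the set $\bigcup_{l\in\dom(u)}(P-l)$ has density less than $\frac1d$, so it omits some integer $a_{u,e}\equiv e\pmod d$.
Let $m_{u,e}$ be a multiple of the period of $P$, so large that the elements of $\dom(u)$ are distinct modulo $m_{u,e}$,
and that adding $n/m_{u,e}$ to the density of $P$ keeps it below $\frac1{nd}$.
The progressions $a_{u,e}+l+m_{u,e}\mathbb Z$, for $l\in\dom(u)$, are disjoint from each other and from $P$. Give each of them the value $u(l)$.
At the end, extend the partial function arbitrarily to $\mathbb Z$.

Given $u$, let $m:=\prod_{e<d}m_{u,e}$. A nonempty $d$-periodic subset of $\mathbb Z_m$ contains the residues of all integers
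in some class $e+d\mathbb Z$, so we may let $r$ be the residue of $a_{u,e}$.
\end{proof}

\subsection{The colouring}
\begin{thm}\label{colour} If $\vec C$ is labelled, then $T\nmeetarrow[\kappa]^{n,1}_\kappa$ for every $n$.
\end{thm}
\begin{proof} Let $d$ be given by Lemma~\ref{period}, and let $f$ be given by Lemma~\ref{pointer}.
For a nonempty $t\in T$, consider $(l,k):=f(|t^*|)$.
If $l\le|t^*|$ and there is a unique $\tau\in{}^n\kappa$ for which $C(t,t^*\restriction l)$ meets $E_\tau$, then let $c(t):=\tau(k)$.
All other nodes get colour $0$.

Call $S\s{}^nT$ \emph{staggered} iff for all large $\delta<\kappa$, for all but at most $\mu$ many $x\in S$,
the lengths $|x_0(\delta)|,\ldots,|x_{n-1}(\delta)|$ are defined and pairwise distinct.
This property passes to subsets, so the following two claims prove the theorem.

\begin{claim} For every $T'\s T$ of size $\kappa$, there is a rapid staggered $S'\s{}^nT'$ of size $\kappa$.
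\end{claim}
\begin{proof} For each $\delta\in E$, pick $t_\delta\in T'$ of height greater than $\delta$.
Lemma~\ref{thin} gives a stationary $X$, an ordinal $\epsilon$ and a sequence $\sigma$ such that
$|t_\delta(\gamma)|=|\sigma|+\rho_2(\gamma,\delta)$ whenever $\delta\in X$ and $\epsilon\le\gamma\le\delta$.
A nonempty $d$-periodic subset of $\mathbb Z_{nd}$ has at least $n$ elements.
So, by Lemma~\ref{period}, for stationarily many $\gamma\in E$, there is an $x^\gamma\in{}^nT'$
for which the lengths $|x^\gamma_k(\gamma)|$ are defined and pairwise distinct.
Apply Lemma~\ref{thin} to the nodes $x^\gamma_k$ to get $\Gamma$.
Then $S':=\{x^\gamma\mid\gamma\in\Gamma\}$ is staggered by Clause~(i), and is rapid of size $\kappa$ by Clause~(iii).
\end{proof}

\begin{claim} Let $S\s{}^nT$ be rapid of size $\kappa$, and let $\tau\in{}^n\kappa$.
If $\tau$ is constant or $S$ is staggered, then $S$ realises $\tau$.
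\end{claim}
\begin{proof} We proceed in three steps.

$\br$ \emph{Making $\tau$ readable.}
For every large $\delta\in E$ such that $C_\delta\cap E$ is cofinal in $\delta$ and included in $E_\tau$,
pick $x^\delta\in S$ whose entries have height greater than $\delta$.
If $S$ is staggered, then ensure also that the lengths $|x^\delta_k(\delta)|$ are pairwise distinct.
Lemma~\ref{thin} gives a stationary set $X$ of such $\delta$, an ordinal $\epsilon_0$, and sequences $\sigma_k$ such that
$$x^\delta_k(\xi)=\sigma_k\conc\rho_0(\xi,\delta)\quad\text{whenever }\delta\in X,\ k<n\text{ and }\epsilon_0\le\xi\le\delta.$$
By Fodor's lemma, we may assume that one ordinal $\chi\in E_\tau\setminus\epsilon_0$ belongs to $C_\delta$ for all $\delta\in X$.
If $\delta\in X$ and $t\s x^\delta_k$ is a node of height greater than $\chi$,
then the displayed equation and \eqref{read} give $\chi\in C(t,\sigma_k)\s C_\delta$. Hence, for any such $t$,
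\begin{equation}\tag{$\ddagger$}\label{unique}
\emptyset\neq C(t,\sigma_k)\cap E\s E_\tau.
\end{equation}

Put $l_k:=|\sigma_k|$, and let $\bar k$ be the least index with $l_{\bar k}=l_k$.
Either hypothesis of the claim implies that $\tau(\bar k)=\tau(k)$.
Define $u$ via $u(l_k):=(l_k,\bar k)$, and let $m$ be given by Lemma~\ref{pointer} for $u$.

$\br$ \emph{Producing the shifts.}
By Lemma~\ref{period}, there is a nonempty $d$-periodic $R\s\mathbb Z_m$ that equals $R(X,m,\gamma)$ for stationarily many $\gamma\in E$ above $\chi$.
For each such $\gamma$ and each $r\in R$, pick $\delta\in X$ above $\gamma$ with $\rho_2(\gamma,\delta)\equiv r\pmod m$, and put $y^{\gamma,r}:=x^\delta$.
Apply Lemma~\ref{thin} to the nodes $y^{\gamma,r}_k$, with $I:=R\times n$, to get $\Gamma$, an ordinal $\epsilon>\chi$, and sequences $\sigma_{r,k}$.
As $\sigma_{r,k}=y^{\gamma,r}_k(\gamma)$ for $\gamma\in\Gamma$, we have
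$$\sigma_k\s\sigma_{r,k}\quad\text{and}\quad|\sigma_{r,k}|\equiv l_k+r\pmod m.$$

Fix $r_0\in R$. By Fact~\ref{lexfact}, $(T,<_{\lex})$ has no decreasing $\kappa$-sequence,
so there are $\gamma<\gamma'$ in $\Gamma$ with $y^{\gamma,r_0}_0<_{\lex}y^{\gamma',r_0}_0$.
Let $\zeta\in[\epsilon,\gamma]$ be least such that $\rho_0(\zeta,\gamma)\neq\rho_0(\zeta,\gamma')$.
By Clauses (i) and (ii) of Lemma~\ref{thin}, $\zeta>\epsilon$, and for all $r$ and $k$, the nodes $y^{\gamma,r}_k$ and $y^{\gamma',r}_k$ first differ at $\zeta$,
where their values are $\sigma_{r,k}\conc\rho_0(\zeta,\gamma)$ and $\sigma_{r,k}\conc\rho_0(\zeta,\gamma')$.
A common prefix does not affect the comparison, so $y^{\gamma,r}_k<_{\lex}y^{\gamma',r}_k$ for all $r$ and $k$.
By Clause~(iii), also $\h(y^{\gamma,r}_k)<\h(y^{\gamma',r}_k)$.

$\br$ \emph{Choosing the shift.}
Put $s:=\rho_{0\gamma}\restriction\zeta$ and $t_{r,k}:=y^{\gamma,r}_k\wedge y^{\gamma',r}_k$.
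Then $t_{r,k}(\xi)=\sigma_{r,k}\conc s(\xi)$ for all $\xi\in[\epsilon,\zeta)$,
so the uniqueness in Lemma~\ref{stem} gives $t_{r,k}^*=\sigma_{r,k}\conc s^*$. Consequently,
$$t^*_{r,k}\restriction l_k=\sigma_k\quad\text{and}\quad|t^*_{r,k}|\equiv(r+|s^*|)+l_k\pmod m.$$
The set $R+|s^*|$ is $d$-periodic. So, by the choice of $m$, there is an $r\in R$ such that $f(|t^*_{r,k}|)=(l_k,\bar k)$ for all $k<n$.
By \eqref{unique} and the definition of $c$, we get $c(t_{r,k})=\tau(\bar k)=\tau(k)$ for all $k<n$.
Thus $y^{\gamma,r}$ and $y^{\gamma',r}$ witness that $S$ realises $\tau$.
\end{proof}
This completes the proof.
\end{proof}

\section{From colourings to bases}\label{sec6}

A \emph{basis} for a class of linear orders is a subclass $\mathcal B$ such that every member of the class contains a copy of a member of $\mathcal B$.
Its size is counted up to isomorphism. The passage from Clause~(2) to Clause~(3) below is the argument of \cite[\S2]{IR24}.

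\begin{proof}[Proof of Theorem~\ref{thma}]
$(1)\implies(2)$: Lemmas \ref{getsquare} and \ref{labelled} give a labelled $\square^*_\mu$-sequence.
Now appeal to Lemma~\ref{basic}(2), Lemma~\ref{stem} and Theorem~\ref{colour}.

$(2)\implies(3)$: Let $c$ witness $T\nmeetarrow[\kappa]^{2,1}_\kappa$, where $T:=T(\rho_0)$.
For $A\s\kappa$, let $<_A$ be the lexicographic ordering of $T$ obtained from $<_{\lex}$
by reversing the ordering of values at those nodes $t$ with $c(t)\in A$.
By Fact~\ref{lexfact}, each $(T,<_A)$ is a special $\kappa$-Aronszajn line.
There are at most $2^\kappa$ order-types of size $\kappa$,
so it suffices to show that for $A\neq B$, no linear order $K$ of size $\kappa$ embeds into both $(T,<_A)$ and $(T,<_B)$.

Suppose that $e_0$ and $e_1$ are such embeddings.
Since $T$ is a $\kappa$-tree, the family $\{(e_0(p),e_1(p))\mid p\in K\}$ has a rapid subfamily of size $\kappa$.
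It realises a constant sequence with value in $A\mathbin\triangle B$, as witnessed by some $x$ and $y$.
For each $k<2$, we have $x_k<_{\lex}y_k$ and $\h(x_k)<\h(y_k)$, so $x_k$ and $y_k$ are incomparable.
Their meet has the chosen colour, so exactly one of $x_0<_Ay_0$ and $x_1<_By_1$ holds.
This is impossible, as $e_0$ and $e_1$ both preserve order.

$(3)\implies(1)$: The empty class is not a basis, so there is a special $\kappa$-Aronszajn line.
Its partition tree is a special $\kappa$-Aronszajn tree.
\end{proof}

\end{document}
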